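\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\hocolim}{\operatorname*{hocolim}}
\newcommand{\limone}{\operatorname{lim}^1}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ph}{\operatorname{Ph}}
\newcommand{\Qcoh}{\operatorname{Qcoh}}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\per}{\mathrm{per}}
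\newcommand{\iso}{\xrightarrow{\ _\sim\ }}
\newcommand{\lto}{\longrightarrow}
\def\C{\mathcal C}\def\D{\mathcal D}\def\F{\mathcal F}
\def\I{\mathcal I}\def\M{\mathcal M}\def\T{\mathcal T}
\def\bfD{\mathbf D}
\def\bbQ{\mathbb Q}\def\bbX{\mathbb X}\def\bbZ{\mathbb Z}
\def\fg{\mathfrak g}\def\fh{\mathfrak h}\def\fm{\mathfrak m}
\def\fn{\mathfrak n}\def\fp{\mathfrak p}\def\fq{\mathfrak q}
\def\Ga{\Gamma}\def\La{\Lambda}\def\Si{\Sigma}
\def\s{\sigma}\def\e{\varepsilon}

\title{Completing perfect complexes without boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Krause identified the bounded derived category of a right coherent
  ring with the bounded part of the sequential completion of its
  perfect complexes. We determine the whole completion. It is the
  category of complexes with finitely presented cohomology modulo
  phantom morphisms, and it is triangulated if and only if these
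  phantoms vanish. We classify the noetherian algebras, and the
  separated schemes of finite type over a field, for which this
  happens. For instance, Krause's theorem holds without boundedness
  for a finitely generated commutative algebra over a field if and
  only if the algebra has dimension at most two and isolated
  singularities.
\end{abstract}

\maketitle

\section{Introduction}

This note determines the sequential completion of a category of
perfect complexes and decides when it is triangulated. Following
Krause \cite{Kr}, a sequence $X_0\to X_1\to\cdots$ in a category $\C$
is \emph{Cauchy} if each functor $\Hom(C,-)$ inverts almost all of its
morphisms. The Cauchy sequences are the objects of the
\emph{sequential completion} $\widehat\C$, with
$\Hom(X,Y)=\lim_i\colim_j\Hom(X_i,Y_j)$. The main theorem of \cite{Kr}
is about the subcategory of objects with bounded cohomology. For a
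right coherent ring $\La$ it provides a triangle equivalence
\begin{equation}\label{eq:krause}
  \widehat{\bfD^\per(\La)}^b\iso\bfD^b(\mod\La).
\end{equation}

We remove the superscript $b$. Let
$\bfD_{\mod}(\La)\subseteq\bfD(\La)$ consist of all complexes whose
cohomology is finitely presented in each degree. A morphism is
\emph{phantom} if its composite with every morphism from a perfect
complex is zero, and $\Ph$ denotes the ideal of phantoms.

\begin{thm}\label{th:coherent}
  For a right coherent ring $\La$, taking homotopy colimits gives an
  equivalence
  \[\widehat{\bfD^\per(\La)}\iso\bfD_{\mod}(\La)/\Ph.\]
  This category admits a triangulated structure if and only if
  $\bfD_{\mod}(\La)$ has no non-zero phantoms. In that case
  \eqref{eq:krause} extends to a triangle equivalence
  \begin{equation}\label{eq:unbounded}
    \widehat{\bfD^\per(\La)}\iso\bfD_{\mod}(\La).
  \end{equation}
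\end{thm}

This is a short step from \cite{Kr}. The real problem is to find the
rings for which \eqref{eq:unbounded} holds, and our main result solves
it for all noetherian algebras. Let $R$ be a commutative noetherian
ring and $\La$ a \emph{noetherian $R$-algebra}, so $\La$ is finitely
generated as an $R$-module. Write $\widehat{\La_\fp}$ for the
$\fp$-adic completion of $\La_\fp$ and set
\[\fg(\La):=\bigcup_{n\ge 1}\{r\in R\mid r\Ext^n_\La(M,\La)=0
  \text{ for all }M\in\mod\La\}.\]
The \emph{strong global dimension} of a ring is the supremum of the
lengths of its indecomposable perfect complexes.

\begin{thm}\label{th:algebra}
  For a noetherian $R$-algebra $\La$ the following are equivalent:
  \begin{enumerate}
  \item The completion $\widehat{\bfD^\per(\La)}$ is triangulated, so
    \eqref{eq:unbounded} holds.
  \item For every prime $\fp$ such that $R/\fp$ is not a complete
    local ring,
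    \begin{enumerate}
    \item[(a)] $\widehat{\La_\fp}$ has finite strong global dimension, and
    \item[(b)] $\fg(\La)\not\subseteq\fp$.
    \end{enumerate}
  \end{enumerate}
  If $R$ has a dualising complex, then \emph{(b)} follows from \emph{(a)}.
\end{thm}

A finite dimensional algebra has finite strong global dimension if and
only if it is piecewise hereditary \cite{HZ}. So a noetherian
$\bbZ$-algebra $\La$ satisfies \eqref{eq:unbounded} if and only if
$\La\otimes\bbQ$ is piecewise hereditary. This includes the integral
group rings of finite groups and excludes $\bbZ[\e]/(\e^2)$. For
commutative rings the answer can be given in classical terms.

\begin{thm}\label{th:commutative}
  For a commutative noetherian ring $R$, the completion
  $\widehat{\bfD^\per(R)}$ is triangulated if and only if the
  following conditions hold:
  \begin{enumerate}
  \item For every prime $\fp$, either $R_\fp$ is regular of dimension
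    at most one, or $R/\fp$ is a complete local ring.
  \item The ring $R$ has finite Krull dimension and Gorenstein formal
    fibres, and $R_\fm$ is Gorenstein for almost all maximal ideals $\fm$.
  \end{enumerate}
\end{thm}

When $R$ is finitely generated over a field or over $\bbZ$, this says
that $\dim R\le 2$ and that the singularities of $R$ are isolated.
Thus \eqref{eq:unbounded} holds for $k[x,y]$ and for $k[[x,y,z]]$, and
it fails for $k[x,y,z]$. There is also a non-affine version.

\begin{thm}\label{th:scheme}
  Let $\bbX$ be a separated scheme of finite type over a field. Then
  $\widehat{\bfD^\per(\bbX)}$ is triangulated if and only if for every
  point $\xi\in\bbX$, either $\mathcal O_{\bbX,\xi}$ is regular of
  dimension at most one, or the closure of $\xi$ is proper. In that
  case it is triangle equivalent to the category
  $\bfD_{\mathrm{coh}}(\bbX)$ of all complexes with coherent cohomology.
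\end{thm}

For integral $\bbX$ the condition is automatic in dimension one. In
dimension two it means that the singular locus is proper, and in
higher dimensions it means that $\bbX$ is proper.

Let us compare with earlier work. Neeman \cite{Ne} obtains a version
of \eqref{eq:krause} for arbitrary rings, and for weakly approximable
triangulated categories, without using an enhancement. His
triangulated category $\mathfrak S$ again consists of bounded objects.
It lies in a larger completion $\mathfrak L$, which for a ring is the
category of bounded above complexes of finitely generated projectives
modulo phantoms, and he notes that $\mathfrak L$ is usually not
triangulated. We show that for a noetherian algebra $\mathfrak L$ is
triangulated exactly under condition (a); see Theorem~\ref{th:minus}.
Canonaco, Neeman and Stellari \cite{CNS} reconstruct unbounded
categories by means of enhancements. In \cite[\S5]{Kr2}, phantoms are
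excluded by pure-injectivity, which covers artin algebras and proper
schemes over a field. For algebras over a complete local ring one can
use instead the classical vanishing of $\limone$ \cite{Je}. The new
points here are the necessity of our conditions, and their sufficiency
in cases such as $k[x,y]$, where the complexes need be neither
pure-injective nor direct sums of perfect ones. We have no
ring-theoretic classification for arbitrary coherent rings; there we
prove only Theorem~\ref{th:coherent}.

\section{The unbounded completion}

We begin with a converse to \cite[Theorem~4.7]{Kr}. Let $\C$ be an
essentially small additive category. By \cite[Proposition~2.4]{Kr},
the assignment $X\mapsto\widetilde X:=\colim_i\Hom(-,X_i)$ embeds
$\widehat\C$ fully into the category of additive functors on $\C^\op$.

\begin{lem}\label{le:converse}
  If $\widehat\C$ admits a triangulated structure, then
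  $\limone_i\widetilde Y(X_i)=0$ for all Cauchy sequences $X,Y$.
\end{lem}
\begin{proof}
  Write $x_i$ and $y_i$ for the transition morphisms, and let
  $a_i\in\widetilde Y(X_i)$ be given. After passing to a subsequence
  of $Y$, we can represent $a_i$ by a morphism $X_i\to Y_{i+1}$. The
  objects $Z_i=Y_i\oplus X_i$ with transition morphisms
  $\left[\begin{smallmatrix}y_i&a_i\\0&x_i\end{smallmatrix}\right]$
  form a Cauchy sequence, and
  $0\to\widetilde Y\to\widetilde Z\to\widetilde X\to 0$ is exact. So
  $Z\to X$ is an epimorphism in $\widehat\C$, and it splits because
  $\widehat\C$ is triangulated. A section yields elements
  $s_i\in\widetilde Z(X_i)$ with $s_i=s_{i+1}x_i$. The classes $z_i$
  of the inclusions $X_i\to Z_i$ satisfy $z_i=a_i+z_{i+1}x_i$. Thus
  $t_i:=z_i-s_i$ lies in $\widetilde Y(X_i)$, and $a_i=t_i-t_{i+1}x_i$.
\end{proof}

From now on $\T$ is either $\bfD(\La)$ for a right coherent ring
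$\La$, or $\bfD(\Qcoh\bbX)$ for a separated noetherian scheme $\bbX$.
Let $\C\subseteq\T$ be the category of perfect complexes, and let
$\D\subseteq\T$ consist of the complexes with finitely presented,
respectively coherent, cohomology. The subcategories $\D^-$, $\D^+$,
$\D^b$ have their usual meaning. We write $\inf X$ and $\sup X$ for
the infimum and supremum of the degrees with $H^iX\ne0$, and $\tau$
and $\s$ for the canonical and brutal truncations. A full subcategory
of $\T$ is \emph{phantom-free} if it contains no non-zero phantom.

If $X=\hocolim_nX_n$ with $X_n\in\C$, then
\begin{equation}\label{eq:lim1}
  \Ph(X,\Si Y)\cong\limone_n\Hom(X_n,Y)\qquad(Y\in\T)
\end{equation}
by \cite[Lemma~4.2]{Kr}. Call a morphism a \emph{$t$-isomorphism} if
it induces isomorphisms on $H^i$ for $|i|\le t$. The following facts
are clear for rings; for schemes see \cite[Tag~09M2]{St} and
\cite[Theorem~4.1]{LN}.
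\begin{enumerate}
\item[(P1)] For each $C\in\C$ there is $t$ such that $\Hom(C,-)$
  inverts all $t$-isomorphisms.
\item[(P2)] For each $X\in\D^-$ and each $t$ there is a morphism
  $C\to X$ with $C\in\C$ that induces isomorphisms on $H^i$ for
  $i\ge -t$.
\end{enumerate}

\begin{lem}\label{le:objects}
  An object $X\in\T$ is the homotopy colimit of a Cauchy sequence in
  $\C$ if and only if $X\in\D$. The sequence can then be chosen such
  that each $X_n\to X$ is an $n$-isomorphism.
\end{lem}
\begin{proof}
  For a ring, the cohomology of a Cauchy sequence stabilises in each
  degree, so its homotopy colimit lies in $\D$. For a scheme this
  conclusion is \cite[Lemma~B.4]{Kr}.

  Let $X\in\D$. Applying (P2) to $\tau_{\le t}X$ gives a
  $t$-isomorphism from a perfect complex to $X$. Choose inductively
  $t_n$-isomorphisms $X_n\to X$ with $X_n\in\C$, where $t_n\ge n$ and
  $t_{n+1}$ satisfies (P1) for $X_n$. Then $X_n\to X$ lifts to
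  $X_{n+1}$. By (P1), the map $\Hom(C,X_n)\to\Hom(C,X)$ is bijective
  for each $C\in\C$ and $n\gg0$. So the sequence is Cauchy and has
  homotopy colimit $X$.
\end{proof}

The next result contains Theorem~\ref{th:coherent}.

\begin{thm}\label{th:general}
  Taking homotopy colimits gives an equivalence
  $\widehat\C\iso\D/\Ph$. This category admits a triangulated
  structure if and only if $\D$ is phantom-free, and then we obtain a
  triangle equivalence $\widehat\C\iso\D$. Likewise, $\D^-/\Ph$ admits
  a triangulated structure if and only if $\D^-$ is phantom-free.
\end{thm}
\begin{proof}
  The functor $\widehat\C\to\T/\Ph$ is fully faithful
  \cite[Proposition~4.4]{Kr}, and Lemma~\ref{le:objects} gives its
  image. If $\widehat\C$ is triangulated, then $\D$ is phantom-free by
  Lemma~\ref{le:converse} and \eqref{eq:lim1}. If $\D$ is
  phantom-free, then $\D/\Ph=\D$ is triangulated, and its exact
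  triangles are those which \cite[Corollary~4.8]{Kr} defines on
  $\widehat\C$. The same argument applies to $\D^-$, since in the
  proof of Lemma~\ref{le:converse} the object $Z$ is bounded above
  when $X$ and $Y$ are.
\end{proof}

\section{Strong global dimension}

In this section $(S,\fn)$ is a commutative noetherian local ring,
$\Ga$ is a noetherian $S$-algebra, and $\widehat\Ga$ is its $\fn$-adic
completion. We establish a dichotomy for complexes over $\Ga$.

\begin{defn}
  Let $P$ be a complex of finitely generated projective modules. A
  \emph{cut} of $P$ between $a<b$ is a chain map $h\colon P\to P$ with
  $h^i=0$ for $i\le a$ and $h^i=1$ for $i\ge b$. An object
  $T\in\bfD_{\mod}(\Ga)$ with $\sup T\le0$ is \emph{uncuttable} if no
  endomorphism of $T$ that factors through a perfect complex induces
  the identity on $H^0T$.
\end{defn}

A cut is a solution of a finite system of $S$-linear equations, and
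this system involves only $P^a\to\cdots\to P^b$. A direct sum of
complexes of length less than $N$ has a cut between $b-N$ and $b$ for
every $b$: project onto the summands that have a non-zero term in some
degree $\ge b$.

Recall that a bounded complex of finitely generated projective
$\widehat\Ga$-modules is a finite direct sum of contractible complexes
of length one and indecomposable minimal complexes. The latter have
local endomorphism rings, and a homotopy equivalence between minimal
complexes is an isomorphism.

\begin{lem}\label{le:cut}
  Suppose that $\widehat\Ga$ has finite strong global dimension. Then
  there is $N$ such that every complex of finitely generated
  projective modules over $\Ga$ or $\Ga^\op$ has a cut between $b-N$
  and $b$, for all $b$. In particular, all finitely generated modules
  over $\Ga$ and $\Ga^\op$ are perfect.
\end{lem}
\begin{proof}
  Over $\widehat\Ga$ the cuts exist by the preceding remarks.
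  Solvability of the linear system descends to $\Ga$ by faithful
  flatness. For $\Ga^\op$ apply $\Hom(-,\Ga)$ and replace $h$ by
  $1-h$. Cutting a projective resolution between $-N$ and $0$ shows
  that the identity of a module factors through a perfect complex.
\end{proof}

\begin{prop}\label{pr:uncuttable}
  If $\widehat\Ga$ has infinite strong global dimension, then there is
  an uncuttable complex over $\Ga$.
\end{prop}

We need some preparations. Let $\F\subseteq\bfD(\Ga)$ consist of the
complexes $X$ whose total cohomology has finite length $\ell(X)$. Its
Hom modules have finite length over $S$. So $\F$ is a Krull--Schmidt
category, and an endomorphism of an indecomposable object is
invertible or nilpotent. There are only finitely many simple
$\Ga$-modules.

\begin{lem}\label{le:amplitude}
  Suppose that the simple $\Ga$-modules are perfect, and that
  $\sup X-\inf X$ is bounded on the indecomposable objects of $\F$.
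  Then $\widehat\Ga$ has finite strong global dimension.
\end{lem}
\begin{proof}
  Base change identifies $\F$ with the corresponding category for
  $\widehat\Ga$, since it is fully faithful on $\F$ and reaches all
  simple modules. So we may assume that $S$ is complete. By
  assumption, the minimal complexes of the indecomposables in $\F$
  have bounded length. Hence there is $N$ such that each bounded
  complex of finitely generated projectives in $\F$ has a cut between
  $b-N$ and $b$, for all $b$.

  Let $P$ be any indecomposable minimal perfect complex, and let $b$
  be its top degree. For $n\ge1$ let $K$ be the Koszul complex on
  generators of $\fn^n$. A cut of $P\otimes_SK$ gives a chain map
  \[P\lto P\otimes_SK\lto P\otimes_SK\lto P/\fn^nP\]
  which is zero in degrees $\le b-N$ and is the projection in degrees
  $\ge b$. So the linear system for a cut of $P$ is solvable modulo
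  every $\fn^n$. By Krull's intersection theorem it has a solution
  $h$. One of $h$ and $1-h$ is an isomorphism, and it must be $h$
  because $P^b\ne0$. Thus $P^i=0$ for $i\le b-N$.
\end{proof}

A \emph{path} is a sequence of non-zero morphisms between
indecomposable objects of $\F$. The idea of producing long
indecomposable complexes by shortening paths is due to Happel and
Zacharia \cite{HZ}; see also \cite{CR}. In order to pass to a limit,
we need a version that controls the complexes in high degrees. We use
the following standard fact.
\begin{enumerate}
\item[($*$)] Let $Y\to E\to A\to\Si Y$ be a non-split exact triangle
  with $Y$ and $A$ indecomposable. Then each indecomposable summand
  $E'$ of $E$ lies on a path $Y\to E'\to A$.
\end{enumerate}
Indeed, if $E'\to A$ vanishes, then the split monomorphism $E'\to E$
factors through $Y$. So $E'\cong Y$ and the triangle splits. The other
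half is dual.

\begin{lem}\label{le:shorten}
  Let $W\to Y\to A\to Z$ be a path and $t>\sup Y$. Then there is an
  indecomposable $B\in\F$ such that $\tau_{\ge t}B$ is a direct
  summand of $\tau_{\ge t}A$ and
  \[\Hom(W\oplus\Si W,B)\ne0\ne\Hom(B,Z).\]
\end{lem}
\begin{proof}
  Fix $W,Z,t$, and suppose that $(Y,A)$ is a counterexample for which
  the pair $(\ell(\tau_{\ge t}A),\,\ell(Y)+\ell(A))$ is
  lexicographically minimal. The cone $C$ of $Y\to A$ satisfies
  $\tau_{\ge t}C\cong\tau_{\ge t}A$. No summand of $C$ can serve as
  $B$, so $C=C'\oplus C''$ with $\Hom(C',Z)=0=\Hom(\Si W,C'')$. Let
  $F'$ and $F''$ be the fibres of $A\to C'$ and $A\to C''$. Then
  $F''\ne0$, for otherwise $A\to C$ is a split monomorphism and
  $Y\to A$ is zero. The octahedral axiom, applied to $A\to C\to C'$
  and to $A\to A\oplus A\to C'\oplus C''$, gives exact triangles
  \[Y\to F'\to C''\to\Si Y\qquad\text{and}\qquad
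    Y\to F'\oplus F''\to A\to\Si Y.\]
  The map $\Hom(W,Y)\to\Hom(W,F')$ is injective by the first triangle,
  and $\Hom(A,Z)\to\Hom(F',Z)$ is injective since $\Hom(C',Z)=0$. So
  $F'$ has indecomposable summands $F_1,F_2$ with
  $\Hom(W,F_1)\ne0\ne\Hom(F_2,Z)$.

  The second triangle gives
  $\tau_{\ge t}(F'\oplus F'')\cong\tau_{\ge t}A$. Hence
  $F_1\not\cong F_2$, as otherwise we could take $B=F_1$. So its
  middle term has at least three indecomposable summands. Thus the
  triangle does not split, and
  \[\ell(F_1)+\ell(F_2)<\ell(Y)+\ell(A).\]
  By ($*$) there are paths $W\to Y\to F_2\to Z$ and
  $W\to F_1\to A\to Z$. The pair $(Y,F_2)$ is again a counterexample,
  so minimality gives $\ell(\tau_{\ge t}F_2)=\ell(\tau_{\ge t}A)$ and
  $\ell(F_2)\ge\ell(A)$. It follows that $\tau_{\ge t}F_1=0$ and
  $\ell(F_1)<\ell(Y)$. Then $(F_1,A)$ is a smaller counterexample.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:uncuttable}]
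  A simple module that is not perfect is uncuttable. So we assume that
  all simple modules are perfect. Say that $A\in\F$ has \emph{depth}
  $j$ if it is indecomposable with $\sup A=0$ and $\inf A=-j$. By
  Lemma~\ref{le:amplitude} there are objects of arbitrarily large
  depth. If $A$ has depth $j>0$, then a simple submodule $U$ of
  $H^{-j}A$ and a simple quotient $V$ of $H^0A$ give a path of
  non-isomorphisms
  \begin{equation}\label{eq:path}
    \Si^jU\lto A\lto V.
  \end{equation}

  (1) Call a simple module $U$ \emph{recurrent} if there is a path
  from $\Si^mU$ to $U$ with $m>0$. We claim that $U$ in
  \eqref{eq:path} is recurrent once $j$ is large enough. A non-zero
  non-isomorphism $Y\to Y'$ of indecomposables gives a path from $Y'$
  to $\Si Y$, by applying ($*$) to its cone. So \eqref{eq:path} gives
  a path from $V$ to $\Si^{j+2}U$. If the same pair $(U,V)$ occurs for
  a depth $j'>j+2$, then there is a path from $\Si^{j'}U$ to
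  $\Si^{j+2}U$, and $U$ is recurrent. There are only finitely many
  pairs, and the claim follows.

  By repeating a path we obtain for each recurrent $U$ an infinite
  path $\cdots\to U_2\to U_1\to U_0=U$ with $\sup U_r\to-\infty$. Fix
  $c$ such that $\sup U_r<c$ for all $r$ and all recurrent $U$.

  (2) Let $A$ have depth $j\ge c$, with $j$ so large that (1) applies.
  Choose $r$ with $\sup U_r<0$ and consider the path
  \[\Si^jU_r\lto\cdots\lto\Si^jU_0\lto A\lto V.\]
  Apply Lemma~\ref{le:shorten} with $t=c-j$ to its last four terms,
  and suspend the remaining initial part if necessary. This shortens
  the path by one. After $r$ steps we have a path
  $\Si^{j+e}U_r\to B\to V$ with $e\ge0$, such that
  $\tau_{\ge c-j}B$ is a summand of $\tau_{\ge c-j}A$. It follows that
  $\sup B=0$ and $\inf B<-j$.

  (3) Iterating (2) gives objects $A_k$ of strictly increasing depths
  $j_k$, such that $\tau_{\ge c-j_k}A_{k+1}$ is a summand of
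  $\tau_{\ge c-j_k}A_k$. Since lengths are finite, for each $n\ge0$
  there is an object $T_n$ with $\tau_{\ge-n}A_k\cong T_n$ for all
  $k\gg0$. We have $\tau_{\ge-n}T_{n+1}\cong T_n$, and the homotopy
  limit $T$ of the resulting tower satisfies $\tau_{\ge-n}T\cong T_n$.

  Suppose that $T\to Q\to T$ induces the identity on $H^0T$, with $Q$
  perfect. Choose $n\ge0$ such that $\inf Q\ge-n$ and
  $\Hom(Q,-)\cong\Hom(Q,\tau_{\ge-n}-)$. Then $T\to Q$ factors through
  $T_n$, and $Q\to T\to T_n$ lifts to $A_k$ for $k\gg0$. The composite
  $A_k\to T_n\to Q\to A_k$ is the identity on $H^0A_k\ne0$. It is not
  nilpotent and therefore invertible. So $A_k$ is a summand of $Q$ for
  all $k\gg0$, which contradicts $j_k\to\infty$. Thus $T$ is
  uncuttable.
\end{proof}

\section{Constructing phantom morphisms}

Let $R$ be a commutative noetherian ring. Call a finitely generated
$R$-module $M$ \emph{complete} if $M\to\prod_\fm\widehat{M_\fm}$ is
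bijective, where $\fm$ runs through the maximal ideals. Only finitely
many factors are then non-zero.

\begin{lem}\label{le:complete}
  \begin{enumerate}
  \item The complete modules form a Serre subcategory of $\mod R$. A
    module is complete if and only if $R/\fp$ is a complete local ring
    for all $\fp$ in its support.
  \item The functor $\limone$ vanishes on towers of complete modules.
  \item A finitely generated module is complete if it is the limit of
    a tower of finite length modules.
  \end{enumerate}
\end{lem}
\begin{proof}
  (1) The map $M\to\prod_\fm\widehat{M_\fm}$ is a monomorphism of
  exact functors on $\mod R$, so its cokernel is exact. A Serre
  subcategory contains $M$ if and only if it contains $R/\fp$ for all
  $\fp$ in the support of $M$. Finally, a domain is not a non-trivial
  product.

  (2) The functor $\limone$ commutes with products. By Matlis duality
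  it vanishes on towers of finitely generated modules over a complete
  local ring.

  (3) The limit is a product over all $\fm$ of
  $\widehat{R_\fm}$-modules. It is noetherian, so the product is
  finite and each factor is finitely generated over
  $\widehat{R_\fm}$. Such a factor is $\fm$-adically complete, and its
  other completions vanish.
\end{proof}

Now fix a noetherian $R$-algebra $\La$. Our first construction of
phantoms rescales the differential of a complex. Here is its simplest
instance.

\begin{exm}
  Let $\La=\bbZ[\e]/(\e^2)$. Let $X$ be the complex with $\La$ in each
  degree $\le0$ and differential $\e$, and let $Y$ have $\La$ in each
  degree $\le-1$ and differential $2\e$. Multiplication by $\e$ is a
  chain map $X\to Y$. A null-homotopy amounts to integers $b_n$ with
  $b_{n-1}+2b_n=1$ for all $n\ge1$. Any finite set of these equations
  is solvable, so the morphism is phantom. It is non-zero, because
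  $3b_0-1=(-2)^n(3b_n-1)$ for all $n$ would force $3b_0=1$.
\end{exm}

\begin{prop}\label{pr:phantom-minus}
  Let $\fp$ be a prime such that $R/\fp$ is not a complete local ring.
  Let $X\in\D$ with $\sup X\le0$, and suppose that $X_\fp$ is
  uncuttable over $\La_\fp$. Then $\Ph(X,\Si Y)\ne0$ for some
  $Y\in\D^-$.
\end{prop}
\begin{proof}
  There is $x\in R$, not a unit modulo $\fp$, such that $R/\fp$ is not
  $x$-adically complete. For otherwise all non-units of $R/\fp$ lie in
  the radical, so $R/\fp$ is local, and it is complete because it is
  complete with respect to each generator of its maximal ideal
  \cite[Tag~090S]{St}. In this proof a hat denotes $x$-adic completion.

  Let $L$ be the quotient of the $R$-module $\End(H^0X)$ by the maps
  that are induced by endomorphisms of $X$ factoring through a perfect
  complex. Let $e\in L$ be the class of the identity. Its annihilator
  is contained in $\fp$, since $X_\fp$ is uncuttable.

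  Represent $X$ by a complex of finitely generated projectives $P_n$
  in degree $-n\le0$, with differentials $d_n\colon P_n\to P_{n-1}$.
  Set $X_n=\s_{\ge-n}X$. For $n\ge1$ let $Z_n$ be the $R$-module of
  chain maps $X_n\to X_n$, and let $\pi_n\colon Z_n\to\End(P_n)$ take
  the component in degree $-n$. An element of $\Ker\pi_n$ extends by
  zero to a chain map $X\to X_n$, so it is killed by
  $H^0\colon Z_n\to L$. By the Artin--Rees lemma there are integers
  $0=m_0<m_1<\cdots$ with
  \[\pi_n^{-1}(x^{m_n}\End(P_n))\subseteq\Ker\pi_n+x^nZ_n.\]
  Let $Y$ be the complex with terms $P_n$ and differentials
  $x^{m_n-m_{n-1}}d_n$. Multiplication by $x^{m_n}$ on $P_n$ is a
  chain map $Y\to X$. Composing with it and applying $H^0$ gives maps
  $\Hom(X_n,Y)\to L$ for $n\ge1$, compatible with restriction. Their
  images $L_n$ form a descending chain, and
  \[x^{m_n}e\in L_n\subseteq x^nL.\]
  The inclusion holds by the choice of $m_n$. The element $x^{m_n}e$
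  comes from the chain map $X_n\to Y$ that is $x^{m_n-m_j}$ on $P_j$.

  Suppose that $\Ph(X,\Si Y)=0$. Then $\limone L_n=0$ by
  \eqref{eq:lim1}, so $L\to\lim L/L_n$ is surjective. Each element of
  $\widehat R$ is a series $\sum r_nx^{m_n}$, and $\sum r_nx^{m_n}e$
  converges in $\lim L/L_n$. Hence $\widehat Re\subseteq\widehat L$
  lies in the image of $L$ and is finitely generated over $R$. The
  same then holds for its quotient $\widehat{R/\fp}$. The cokernel $N$
  of the injective map $R/\fp\to\widehat{R/\fp}$ satisfies $N=xN$, so
  it is killed by some element $1+rx$. This element is a unit in
  $\widehat R$. Thus $N=0$, contrary to the choice of $x$.
\end{proof}

The second construction involves the ideal $\fg=\fg(\La)$. For $n\ge1$
let $\fg_n=\fg_n(\La)$ be the annihilator in $R$ of the functor
$\Ext^n_\La(-,\La)$ on $\mod\La$. These ideals increase with $n$, by
dimension shifting. So $\fg=\fg_n$ for $n\gg0$. Let $\I_n$ be the set
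of annihilators of the $R$-modules $\Hom(V,\La)$, where $V\in\D^b$ has
finite length cohomology and $\inf V\ge n$. The ideals in $\I_n$ have
finite colength, $\I_n$ is closed under finite intersections, and
$\I_{n+1}\subseteq\I_n$.

\begin{lem}\label{le:g}
  The ideal $\fg_n$ is the intersection of the ideals in $\I_n$. Its
  square annihilates $\Hom(V,\La)$ for all $V\in\D$ with $\inf V>n$.
\end{lem}
\begin{proof}
  Let $V\in\D^b$ with $\inf V\ge n$. Choose a resolution $P$ of $V$ by
  finitely generated projectives, and let $M$ be the cokernel of
  $P^{n-1}\to P^n$. Then $\Hom(V,\La)\cong\Ext^n(M,\La)$ is killed by
  $\fg_n$. So $\fg_n\subseteq\bigcap\I_n$. The second assertion
  follows from the Milnor sequence for $V=\hocolim_k\tau_{\le k}V$.

  Now let $r\notin\fg_n$, say $r\e\ne0$ with $\e\in\Ext^n(M,\La)$.
  Write $\Ext^n(M,\La)=H^nU$, where $U=\Hom(P,\La)$ for a resolution
  $P$ of $M$ by finitely generated projectives. By Krull's
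  intersection theorem, $r\e$ has non-zero image in $H^n(U/IU)$ for
  some power $I$ of a maximal ideal. The map $U\to U/IU$ factors
  through $U\otimes_RK$, where $K$ is the Koszul complex on generators
  of $I$. So $r$ does not kill $H^n(U\otimes_RK)\cong\Hom(V,\La)$,
  where $V=\Si^{-n}\Hom_R(K,M)$. Thus $r\notin\bigcap\I_n$.
\end{proof}

The cone in the next proof is analogous to the cone of
$\bigvee_pS^{2p}\to S^3$, a source of phantom maps in topology; see
\cite{GM}.

\begin{prop}\label{pr:phantom-plus}
  If $\Ph(X,\Si\La)=0$ for all $X\in\D^+$, then $R/\fg$ is complete.
\end{prop}
\begin{proof}
  (1) We claim that $R/\bigcap_nI_n$ is complete for every choice of
  ideals $I_n\in\I_n$. Taking a finite direct sum of generators, we
  find $\e_n\colon V_n\to\La$ with annihilator $I_n$, where
  $V_n\in\D^b$ has finite length cohomology and $\inf V_n\ge n$. Set
  $V=\coprod_nV_n$ and complete $\e=(\e_n)$ to an exact triangle
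  \[V\xrightarrow{\ \e\ }\La\lto X\xrightarrow{\ \delta\ }\Si V.\]
  Then $X\in\D^+$. Let $L=\La\e\subseteq\prod_n\Hom(V_n,\La)$, and let
  $L_n$ be its projection to the first $n$ factors. An element of
  $\lim L_n$ is a morphism $\phi\colon V\to\La$ which agrees on each
  finite subcoproduct with $\lambda\e$ for some $\lambda\in\La$. A
  morphism from a perfect complex to $\Si V$ factors through a finite
  subcoproduct, so $\Si\phi\circ\delta$ is phantom. It is therefore
  zero, which means $\phi\in L$. Thus $L=\lim L_n$. By
  Lemma~\ref{le:complete}, $L$ and its submodule
  $R\e\cong R/\bigcap_nI_n$ are complete.

  (2) Let $\M_n$ be the set of maximal ideals that contain a member of
  $\I_n$. Some $\M_k$ is finite. Otherwise we could choose the $I_n$
  inside pairwise distinct maximal ideals, contradicting (1). Let
  $S=\prod_{\fm\in\M_k}\widehat{R_\fm}$, with radical $J$. For
  $n\ge k$ and $I\in\I_n$ we have $R/I\cong S/IS$. So the preimage in
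  $R$ of $\fh_n:=\bigcap_{I\in\I_n}IS$ is $\fg_n$, by
  Lemma~\ref{le:g}. The $\fh_n$ increase, and their union $\fh$ has
  preimage $\fg$.

  For $n\ge k$ there is $I_n\in\I_n$ with $I_nS\subseteq\fh_n+J^n$.
  This is Chevalley's lemma: the Matlis dual of $S/(\fh_n+J^n)$ is a
  finitely generated submodule of the directed union of the duals of
  the $S/IS$. Since $\bigcap_n(\fh+J^n)=\fh$, we get
  $\bigcap_{n\ge k}I_n\subseteq\fg$. Now apply (1).
\end{proof}

\section{Noetherian algebras}

We keep the noetherian $R$-algebra $\La$ and turn to the vanishing of
phantoms.

\begin{lem}\label{le:retract}
  Let $\fp$ be a prime such that $\widehat{\La_\fp}$ has finite strong
  global dimension. Let $X\in\D$, and suppose that $X\in\D^-$ or
  $\fg\not\subseteq\fp$. For each $\gamma\colon C\to X$ with $C$
  perfect, there are $r\in R\setminus\fp$ and $\eta\colon X\to X$ such
  that $\eta$ factors through a perfect complex and
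  $\eta\gamma=r\gamma$.
\end{lem}
\begin{proof}
  Represent $C$ by a complex of projectives in degrees $|i|\le b$. Let
  $N$ be given by Lemma~\ref{le:cut} for $\La_\fp$, and let
  $\fg=\fg_n$. Choose $k\ge b+N+n$, with $k\ge\sup X$ if $X\in\D^-$.
  Represent $\tau_{\le k}X$ by a bounded above complex $P$ of finitely
  generated projectives. Then $\gamma$ lifts to a chain map
  $\gamma'\colon C\to P$.

  Take a cut of $P_\fp$ between $-b-N$ and $-b$, subtract a cut
  between $b$ and $b+N$, and clear denominators. This gives
  $s\notin\fp$ and a chain map $h\colon P\to P$ with $h^i=s$ for
  $|i|\le b$ and $h^i=0$ for $|i|\ge b+N$. Let $Q$ be the brutal
  truncation of $P$ to the degrees $|i|\le b+N$. The components of $h$
  define chain maps $\alpha\colon P\to Q$ and $\beta\colon Q\to P$,
  and $\beta\alpha\gamma'=s^2\gamma'$. This settles the case
  $X\in\D^-$.

  In general, the obstruction to extending $\alpha$ along $P\to X$
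  lies in the module $\Hom(\Si^{-1}\tau_{>k}X,Q)$. Filtering $Q$ by
  its terms, we see from Lemma~\ref{le:g} that a power of $\fg$ kills
  this module. So $s'\alpha$ extends to $X$ for some $s'\notin\fp$.
  Let $\eta$ be the resulting composite $X\to Q\to P\to X$, and take
  $r=s's^2$.
\end{proof}

\begin{prop}\label{pr:vanishing}
  Let $X,Y\in\D$. Suppose that the hypotheses of
  Lemma~\ref{le:retract} hold for $X$ at every prime $\fp$ such that
  $R/\fp$ is not a complete local ring. Then $\Ph(X,\Si Y)=0$.
\end{prop}
\begin{proof}
  Write $X=\hocolim_nX_n$ with $X_n$ perfect, and denote the structure
  morphisms by $\gamma_n\colon X_n\to X$ and
  $\iota_{mn}\colon X_n\to X_m$. Let $B_n$ be the image of $\Hom(X,Y)$
  in the finitely generated $R$-module $A_n=\Hom(X_n,Y)$. The maps
  $B_{n+1}\to B_n$ are surjective, so
  $\limone A_n\cong\limone A_n/B_n$.

  Fix $n$. The elements $r$ such that $r\gamma_n=\eta\gamma_n$ for
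  some $\eta\colon X\to X$ factoring through a perfect complex form an
  ideal $I$. By Lemmas~\ref{le:retract} and \ref{le:complete}, $R/I$
  is complete. Any such $\eta$ can be written as $\gamma_m\theta$ with
  $\theta\colon X\to X_m$, and after increasing $m$ we have
  $\theta\gamma_n=r\iota_{mn}$. Then
  $rf\iota_{mn}=f\theta\gamma_n$ lies in $B_n$ for all $f\in A_m$.
  Choose one $m$ for a finite set of generators of $I$. The image of
  $A_m/B_m\to A_n/B_n$ is then killed by $I$, so it is complete.

  Thus $(A_n/B_n)$ is pro-isomorphic to a tower of complete modules.
  Now use Lemma~\ref{le:complete} and \eqref{eq:lim1}.
\end{proof}

We first deduce the bounded above version of Theorem~\ref{th:algebra}.

\begin{thm}\label{th:minus}
  For a noetherian $R$-algebra $\La$ the following are equivalent:
  \begin{enumerate}
  \item The category $\D^-/\Ph$ admits a triangulated structure.
  \item The category $\D^-=\bfD^-(\mod\La)$ is phantom-free.
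  \item For every prime $\fp$, either $R/\fp$ is a complete local
    ring, or $\widehat{\La_\fp}$ has finite strong global dimension.
  \end{enumerate}
\end{thm}
\begin{proof}
  (1) $\Leftrightarrow$ (2): This is part of Theorem~\ref{th:general}.

  (3) $\Rightarrow$ (2): Apply Proposition~\ref{pr:vanishing}.

  (2) $\Rightarrow$ (3): Suppose that (3) fails at $\fp$.
  Proposition~\ref{pr:uncuttable} gives an uncuttable complex $T$ over
  $\La_\fp$. Represent it by finitely generated free modules in
  degrees $\le0$. After multiplying its differentials successively by
  suitable elements of $R\setminus\fp$, they lift to a complex $X$ of
  finitely generated free $\La$-modules, and $X_\fp\cong T$. Now
  Proposition~\ref{pr:phantom-minus} contradicts (2).
\end{proof}

\begin{lem}\label{le:dualising}
  Suppose that $R$ has a dualising complex $\omega$, and set
  $M^\dagger=\RHom_R(M,\omega)$. If $(\La^\dagger)_\fp$ is perfect
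  over $\La_\fp^\op$, then $\fg\not\subseteq\fp$.
\end{lem}
\begin{proof}
  The functor $(-)^\dagger$ is a duality between $\bfD^b(\mod\La)$ and
  $\bfD^b(\mod\La^\op)$, and there is $d$ with $\sup M^\dagger\le d$
  for all $M\in\mod\La$. Resolve $\La^\dagger$ by a complex $P$ of
  finitely generated projectives. For large $k$ the morphism
  $P\to\s_{<-k}P$ in $\bfD^b(\mod\La^\op)$ vanishes at $\fp$, so it is
  killed by some $r\notin\fp$. Then multiplication by $r$ on
  $\La^\dagger$ factors through $\s_{\ge-k}P$. Hence $r$ kills
  $\Ext^n(M,\La)\cong\Hom(\La^\dagger,\Si^nM^\dagger)$ for all $M$ and
  all $n>k+d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:algebra}]
  By Theorem~\ref{th:general}, condition (1) says that $\D$ is
  phantom-free. This implies (a) by Theorem~\ref{th:minus}, and it
  implies (b) by Proposition~\ref{pr:phantom-plus} and
  Lemma~\ref{le:complete}. The converse is
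  Proposition~\ref{pr:vanishing}. The last assertion follows from
  Lemmas~\ref{le:cut} and \ref{le:dualising}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:commutative}]
  We apply Theorem~\ref{th:algebra} with $\La=R$. A commutative
  noetherian ring has finite strong global dimension if and only if it
  is a finite product of fields and Dedekind domains \cite{BF}. So (a)
  is condition (1). Assuming it, we show that (2) holds if and only if
  $R/\fg$ is complete.

  By the formal fibres we mean the fibres of the maps
  $R\to\widehat{R_\fm}$ for maximal ideals $\fm$. The target of a flat
  local homomorphism is Gorenstein if and only if its source and its
  closed fibre are \cite[Theorem~23.4]{Ma}. Complexes with finite
  length cohomology decompose according to maximal ideals, and
  $\Hom(V,R)$ is unchanged by completion at the support of $V$. So
  Lemma~\ref{le:g} shows that $\fg_n(R)$ is the intersection of the
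  preimages of the ideals $\fg_n(S)$, for $S=\widehat{R_\fm}$. We have
  $\fg_n(S)=S$ if and only if $S$ is Gorenstein of dimension less than
  $n$. For a prime $\fq$ of $S$ we have $\fg(S)\not\subseteq\fq$ if
  and only if $S_\fq$ is Gorenstein. Here one direction follows by
  localising Ext, and the other is Lemma~\ref{le:dualising}.

  Suppose that $R/\fg$ is complete, and let $\fg=\fg_n$. Almost all
  $\fm$ do not contain $\fg$, and for these $R_\fm$ is Gorenstein of
  dimension less than $n$. In particular $\dim R<\infty$. Let $\fq$ be
  a prime of $S=\widehat{R_\fm}$ lying over $\fp$. If
  $\fg\subseteq\fp$, then $R/\fp$ is complete local and the fibre over
  $\fp$ is a field. Otherwise $S_\fq$ is Gorenstein, and so is the
  fibre at $\fq$. Thus (2) holds.

  Conversely, assume (2). Then $\fg$ is the intersection of the
  preimages of finitely many ideals $\fg(S)$. So a prime
  $\fp\supseteq\fg$ contains the contraction $\fp'$ of a prime $\fq$
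  of some $S$ such that $S_\fq$ is not Gorenstein. The fibres are
  Gorenstein, so $R_{\fp'}$ is not. By (1), the ring $R/\fp'$ is
  complete local, and hence so is $R/\fp$.
\end{proof}

\begin{rem}
  Condition (b) of Theorem~\ref{th:algebra} cannot be dropped. Ferrand
  and Raynaud \cite{FR} constructed a one-dimensional noetherian local
  domain whose generic formal fibre is not Gorenstein. For this ring
  $\D^-$ is phantom-free and $\D^+$ is not.
\end{rem}

\section{Schemes over a field}

On a scheme we construct phantoms by restricting to an infinitesimal
neighbourhood of an affine curve. This needs a complex that remains
uncuttable modulo a power of the maximal ideal. We splice Koszul
complexes; compare \cite{BF}.

\begin{lem}\label{le:periodic}
  Let $(S,\fn)$ be a commutative noetherian local ring that is neither
  a field nor a discrete valuation ring. Then there are $N\ge1$ and a
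  complex $Q$ of finitely generated free modules in degrees $\le0$
  such that $Q/\fn^NQ$ is uncuttable over $S/\fn^N$.
\end{lem}
\begin{proof}
  We construct a periodic complex whose differentials $d$ have entries
  in $\fn$ and satisfy
  \begin{equation}\label{eq:propagate}
    hd=dh'\ \text{ and }\ h\equiv0\pmod\fn
    \quad\implies\quad h'\equiv0\pmod\fn.
  \end{equation}
  If $S$ is not a domain, choose non-zero $y,z$ with $yz=0$, and take
  $y$ and $z$ alternately as differentials. If $S$ is a domain, choose
  $y,z\in\fn$ that are linearly independent modulo $\fn^2$. Set
  $u=(y,z)$ and $v=(z,-y)^{\mathrm t}$, and let each differential be
  the $2\times2$ matrix $d=vu$. The equation $hvu=vuh'$ implies
  $hv=\mu v$ and $uh'=\mu u$ for some $\mu$ in the field of fractions.
  So $uh'$ and $hv$ have the same entries up to order and sign. If
  $h\equiv0$, these lie in $\fn^2$, and this forces $h'\equiv0$.

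  By the Artin--Rees lemma there is $N$ such that each solution of
  $hd=dh'$ modulo $\fn^N$ is congruent modulo $\fn$ to an exact
  solution. So \eqref{eq:propagate} also holds over $S/\fn^N$. An
  endomorphism of $Q/\fn^NQ$ that factors through a perfect complex is
  represented by a chain map $h$ with $h^i=0$ for $i\ll0$. If
  $H^0(h)=1$, then $1-h^0\equiv0$ modulo $\fn$. By
  \eqref{eq:propagate} we get $1-h^i\equiv0$ for all $i\le0$, which is
  absurd.
\end{proof}

Fix a separated scheme $\bbX$ of finite type over a field. An integral
closed subscheme $Z$ that is not proper contains an integral closed
curve that is not proper, and hence affine. To find one, choose a
curve that meets both $Z$ and its boundary in a Nagata
compactification. If $\xi$ and $\eta$ are the generic points of $Z$
and of the curve, then $\mathcal O_{\bbX,\xi}$ is a localisation of
$\mathcal O_{\bbX,\eta}$, and
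\begin{equation}\label{eq:dimension}
  \dim\mathcal O_{\bbX,\eta}\ge\dim\mathcal O_{\bbX,\xi}+\dim Z-1.
\end{equation}

The following statement and Theorem~\ref{th:general} together prove
Theorem~\ref{th:scheme}.

\begin{thm}
  The following are equivalent:
  \begin{enumerate}
  \item The category $\D=\bfD_{\mathrm{coh}}(\bbX)$ is phantom-free.
  \item The category $\D^-$ is phantom-free.
  \item For every point $\xi$, either $\mathcal O_{\bbX,\xi}$ is
    regular of dimension at most one, or the closure of $\xi$ is proper.
  \item The space $\Ext^n(F,G)$ is finite dimensional for all coherent
    sheaves $F,G$ and all $n\ge2$.
  \end{enumerate}
\end{thm}
\begin{proof}
  (1) $\Rightarrow$ (2): This is clear.

  (2) $\Rightarrow$ (3): If (3) fails, then it fails at the generic
  point $\eta$ of an integral closed affine curve. Take $Q$ and $N$
  from Lemma~\ref{le:periodic} for $S=\mathcal O_{\bbX,\eta}$. Push
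  $Q$ forward to $\bbX$, and choose in each term a coherent subsheaf
  $F^n$ whose stalk at $\eta$ is $Q^n$. The sheaves $F^n+dF^{n-1}$
  form a complex $X\in\D^-$ in degrees $\le0$ with $X_\eta=Q$.

  The $N$th power of the ideal of the curve defines an affine closed
  subscheme $i\colon\operatorname{Spec}B\to\bbX$. Let $\fp$ be the
  minimal prime of $B$. Then $B/\fp$ is not local, and
  $(\mathbf Li^*X)_\fp\cong Q/\fn^NQ$ is uncuttable over
  $B_\fp=S/\fn^N$. Proposition~\ref{pr:phantom-minus} gives
  $Y\in\bfD^-(\mod B)$ with $\Ph(\mathbf Li^*X,\Si Y)\ne0$. The
  functor $\mathbf Li^*$ preserves perfect complexes and homotopy
  colimits. So \eqref{eq:lim1} and adjunction give
  \[\Ph(X,\Si i_*Y)\cong\Ph(\mathbf Li^*X,\Si Y)\ne0.\]

  (3) $\Rightarrow$ (4): Set $E=\mathcal{E}xt^q(F,G)$. By the
  local-to-global spectral sequence, it suffices to show that
  $H^p(\bbX,E)$ is finite dimensional for $p+q\ge2$. The sheaf $E$ has
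  a finite filtration whose factors are coherent sheaves on integral
  closed subschemes $Z$ of its support. If $Z$ is proper, the factor
  has finite dimensional cohomology. Otherwise let $\xi$ be the
  generic point of $Z$. Then $\mathcal O_{\bbX,\xi}$ is regular and
  $E_\xi\ne0$, so $q\le\dim\mathcal O_{\bbX,\xi}$. From
  \eqref{eq:dimension} and (3) we get $\dim Z\le2-q\le p$. On an
  integral separated scheme of finite type over a field that is not
  proper, coherent cohomology vanishes in all degrees at least the
  dimension, by the theorems of Grothendieck and Lichtenbaum
  \cite{Kl}. So this factor has no $H^p$.

  (4) $\Rightarrow$ (1): By d\'evissage, $\Hom(U,V)$ is finite
  dimensional for $U,V\in\D^b$ with $\inf U\ge\sup V+2$. Let
  $X,Y\in\D$, fix $t\ge0$, and set $\tau=\tau_{\ge-t}\tau_{\le t}$. We
  claim that
  \[\tau\colon\Hom(X,Y)\lto\Hom(\tau X,\tau Y)\]
  has finite dimensional cokernel.

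  By (P2) there is $Y'\to\tau_{\le t}Y$ with $Y'\in\D^b$, inducing
  isomorphisms on $H^i$ for $i\ge-t$. Grothendieck duality is a
  duality of $\D$ of finite cohomological amplitude, so (P2) also
  gives $\tau_{\ge-t}X\to X'$ with $X'\in\D^b$, inducing isomorphisms
  on $H^i$ for $i\le t$. Thus $\tau X=\tau_{\le t}X'$ and
  $\tau Y=\tau_{\ge-t}Y'$. Each morphism $X'\to Y'$ induces a morphism
  $X\to Y$ with the same truncation. So the image of $\tau$ contains
  the image of
  \[\Hom(X',Y')\lto\Hom(\tau X,Y')\lto\Hom(\tau X,\tau Y).\]
  The cokernels of these two maps embed into
  $\Hom(\Si^{-1}\tau_{>t}X',Y')$ and $\Hom(\tau X,\Si\tau_{<-t}Y')$.
  Both are finite dimensional, and the claim follows.

  Now write $X=\hocolim_nX_n$ as in Lemma~\ref{le:objects}. Fix $n$
  and choose $t\ge n$ satisfying (P1) for $X_n$, so that
  $\Hom(X_n,-)\cong\Hom(X_n,\tau-)$. Then $X_n\to X$ induces a map
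  $\Hom(\tau X,\tau Y)\to\Hom(X_n,Y)$. For $m\ge t$ we have
  $\tau X_m\cong\tau X$. So the image of $\Hom(X_m,Y)$ in
  $\Hom(X_n,Y)$ lies between the images of $\Hom(X,Y)$ and of
  $\Hom(\tau X,\tau Y)$. By the claim these images stabilise as $m$
  grows. This is the Mittag-Leffler condition, and $\Ph(X,\Si Y)=0$
  follows from \eqref{eq:lim1}.
\end{proof}

\end{document}
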